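\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\uS}{\hat u^{S}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Attainable Values of Coarse Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How can a sender's payoff depend on the number of messages available to her? Let $V(k)$ be her value with $k$ messages in a Bayesian persuasion game whose interim payoff is normalized to be nonnegative. Aybas and Turkel show that one more message adds at most $\frac{2}{k-1}V(k)$. We characterize the entire sequence. A list of $n$ numbers is the value sequence of an $n$-state game if and only if it is nonnegative, nondecreasing, and satisfies $mV(k)\ge (k-1)V(m)$ for all $k<m$. This yields the exact range of the value of the next message, given the values of all earlier ones. We then show that stronger bounds hold when the receiver has few actions. With $k+1$ actions, the constant $\frac{2}{k-1}$ improves to $\frac2k$. With $N$ actions and sender payoffs that are nonnegative in every state, $k$ messages secure the fraction $\frac{k-1}{N-1}$ of the unconstrained value. Both constants are optimal.
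\end{abstract}

\section{Introduction}

Institutions that report through a fixed set of categories must from time to time decide whether to add one. A bank may subdivide its rating scale, and a certifier may replace a pass--fail label with several tiers. Such decisions turn on how the value of communication varies with the size of the vocabulary.

\citet{AT} pose this question in the persuasion model of \citet{KG}. Write $V(k)$ for the sender's value with $k$ messages, and normalize her lowest interim payoff to zero. Their Theorem~1 states that
\begin{equation}\label{eq:AT}
V(k+1)-V(k)\ \le\ \frac{2}{k+1}V(k+1)\ \le\ \frac{2}{k-1}V(k).
\end{equation}
For each $k$, they exhibit a game in which \eqref{eq:AT} holds with equality. By iterating it, they obtain $V(k)\ge\frac{k(k-1)}{m(m-1)}V(m)$ for $k<m$.

Tightness at each $k$ separately does not tell us which paths $V(1),V(2),\dots$ can occur in a single game. Nor does it tell us the best constant in games of a given size. This paper answers both questions.

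\head{Attainable value sequences.}
Our main result describes all value sequences of $n$-state games. A sender who must go from $m$ messages down to $k$ can keep her $k-1$ most valuable messages and pool the others, so $V(k)\ge\frac{k-1}{m}V(m)$. We prove that, apart from nonnegativity and monotonicity, there is \emph{no other restriction}. Every sequence that obeys these inequalities is attained exactly, with $n$ states, at any prescribed full-support prior, and with state-independent sender preferences. Hence every valid general bound on the value of messages, linear or not, is a consequence of this one system.

\head{Games with few actions.}
The pooling argument gives the sender no credit for the pooled message. When the receiver has $N$ actions and the benchmark is $V(N)$, this is always wasteful. We show that if $N=k+1$, then the constants in \eqref{eq:AT} improve to $\frac2{k+2}$ and $\frac2k$, and no further. This determines the best constant in \eqref{eq:AT} for every number of states and actions. If the sender's payoffs are nonnegative state by state, we obtain the optimal guarantee at every capacity, namely $V(k)\ge\frac{k-1}{N-1}V(N)$. Without that sign condition and for $k\le N-2$, we determine the optimal guarantee only to within $3/(2N^2)$.

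\head{Relationship to the literature.}
The model and the question come from \citet{AT}. The experiments in our construction have the form that they find optimal in belief-threshold games: some states are separated and the remaining states are shared among the messages.

That the worst-case share of the unconstrained value is of order $k/n$ goes back to \citet{DKQ}. \citet{GHHS} strengthen \eqref{eq:AT} to the tight guarantee $V(k)\ge\frac kN V(N)$ when the payoff distribution is symmetric across actions. They obtain the same order for a class of games with independent actions. We regard the elementary pooling inequality as part of this line of work and claim no credit for it. Our contributions are its converse and the bounds for few actions, which improve on it and need neither symmetry nor independence. Other models of limited communication include the noisy channels of \citet{LT} and the continuous-state problem of \citet{LSZ}.

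The proofs use several familiar tools. We bound values from above by linear prices, as in the duality approach of \citet{DM} and \citet{DK}. With a limit on messages, the price has to depend on the support of the information structure. We also use the scoring rule of \citet{Brier} and the description of experiments as obedient recommendations \citep{KG,BM}.

\section{The Model}

\noindent\textbf{Primitives.}
There are $n\ge2$ states, collected in $\Omega$, and a common prior $\mu_0$ with full support. The receiver (he) chooses from a compact set $A$. When $A$ is finite, we write $N=|A|$. His payoff $u^R(a,\omega)$ and the payoff $u^S(a,\omega)$ of the sender (she) are continuous in $a$. At a belief $\mu$ he takes a best response, resolving indifference in her favor. Her resulting expected payoff is the \emph{interim payoff} $\uS(\mu)$.

\head{Sender's value.}
With $k$ messages the sender obtains
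\[
V(k):=\max\bigl\{\E_\tau[\uS(\mu)]\ :\ \tau\in\Delta(\Delta(\Omega)),\ \E_\tau[\mu]=\mu_0,\ |\supp\tau|\le k\bigr\}.
\]
The maximum is attained, and $V$ is constant from $k=\min\{n,|A|\}$ onward \citep[Section~2]{AT}. We call $(V(1),\dots,V(n))$ the \emph{value sequence} and write $\Delta_k:=V(k)-V(k-1)$.

\head{Normalization.}
Throughout, a \emph{game} is required to satisfy $\uS\ge0$. This covers the normalization $\min\uS=0$ of \citet{AT}, which all our examples satisfy. We say that a game has \emph{nonnegative payoffs} if it meets the stronger condition $u^S(a,\omega)\ge0$ for all $a$ and $\omega$.

\section{Attainable Value Sequences}

\noindent\textbf{The characterization.}
Our first theorem shows that the value sequences form a polyhedral cone, and that the cone does not depend on the prior.

\begin{theorem}\label{thm:main}
Fix $n\ge 2$ states and a full-support prior. A vector $(v_1,\dots,v_n)$ is the value sequence of some game if and only if
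\begin{align}
&0\le v_1\le v_2\le\dots\le v_n, \label{eq:mono}\\
&m\,v_k\ge(k-1)\,v_m\qquad\text{for all }2\le k<m\le n. \label{eq:pool}
\end{align}
The game can be chosen so that $u^S$ is nonnegative and state independent, $\min\uS=0$, and either one of the following holds, as desired:
\begin{enumerate}
\item[(a)] the receiver has $n(n+1)^2/2$ actions;
\item[(b)] $A=\Delta(\Omega)$, and the receiver has a unique best response at every belief.
\end{enumerate}
\end{theorem}

Version (a) shows that finite games suffice. Version (b) shows that the result does not rest on tie-breaking.

The construction assigns one experiment to each capacity $m$. In state $i\le m$ this experiment sends message $i$, and in every other state it sends one of the $m$ messages uniformly at random. We reward its posteriors so that the experiment is worth $v_m$. The difficulty is that all $n$ experiments live on the same $n$ states, so the sender can combine posteriors taken from different ones. We show that this never pays. To each collection of $k$ posteriors we attach a linear function that lies above the rewards on that collection and equals $v_k$ at the prior.

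\head{Value of an additional message.}
Theorem~\ref{thm:main} says exactly what the first $k$ values imply about the next one.

\begin{corollary}\label{cor:next}
Let $k\ge2$, and let $v_1,\dots,v_k$ be the first $k$ values of some game. Across all games that share these values, the set of possible increments $\Delta_{k+1}$ is the interval
\[
\Bigl[\,0,\ \ (k+1)\min_{2\le \ell\le k}\frac{v_\ell}{\ell-1}-v_k\,\Bigr].
\]
\end{corollary}

Keeping only the term $\ell=k$ gives \eqref{eq:AT}. The other terms say that a low value at any earlier capacity limits every later gain. For example, if $V(k)>0$, then \eqref{eq:AT} cannot bind at both $k$ and $k+1$. That would make $V(k+2)/V(k)$ equal to $\frac{(k+2)(k+1)}{k(k-1)}$, which exceeds $\frac{k+2}{k-1}$.

\head{The shape of returns.}
Each inequality in \eqref{eq:pool} is needed, but together they still leave much freedom.

\begin{corollary}\label{cor:shape}
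No inequality in \eqref{eq:pool} follows from \eqref{eq:mono} and the remaining inequalities in \eqref{eq:pool}. Moreover, every vector with $k-1\le v_k\le k$ for all $k$ is a value sequence.
\end{corollary}

Take $v_k=k-1+\sum_{j=2}^k\delta_j$, where the $\delta_j$ are nonnegative and sum to at most one. Then $\Delta_k=1+\delta_k$, so the marginal values $\Delta_2,\dots,\Delta_n$ can be ranked in any order. In particular, returns can increase strictly all the way to $k=n$. The sequence $v_k=2\lfloor k/2\rfloor$ is also attainable, and it makes \eqref{eq:AT} bind at every odd $k$ with $3\le k<n$.

\head{An illustration.}
\citet{AT} illustrate their bounds with $V(2)=1/8$ and $V(8)=1$. Those bounds place $V(4)$ in $[3/14,\,3/4]$. By Theorem~\ref{thm:main}, the exact range is $[3/8,\,1/2]$. More generally, for $3\le k\le 7$ the range of $V(k)$ is $[(k-1)/8,\,k/8]$, and these five values can be chosen independently.

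\section{Games with Few Actions}\label{sec:actions}

We now fix the number of actions $N$. The following threshold game, of the kind studied by \citet{AT}, shows where an improvement is possible.

\head{A benchmark.}
There are $m$ equally likely states. A default action pays both players zero. Each state $i$ has a matching action, which pays the receiver $0$ in state $i$ and $-1$ elsewhere, and always pays the sender $1$. The sender is paid only after a message that reveals the state. With $k<m$ messages, at least one message is not revealing. Hence $V(k)=(k-1)/m$, while $V(m)=1$.

This game has $m+1$ actions, so the pooling inequality is tight whenever $m<N$. The remaining comparison is with $m=N$, which is the unconstrained value.

\head{The last message.}
In this case the constants in \eqref{eq:AT} can be lowered.

\begin{theorem}\label{thm:last}
Let $k\ge2$. In every game with $k+1$ actions,
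\[
\Delta_{k+1}\ \le\ \frac{2}{k+2}V(k+1)\ \le\ \frac{2}{k}V(k).
\]
Both inequalities hold with equality in a game with $k+1$ states and positive value.
\end{theorem}

The proof combines two ways of giving up a message. The sender can pool two messages, or she can spread one message across all the others. If pooling is always expensive, each message must be able to absorb part of another without changing the receiver's action. The minimax theorem then supplies proportions in which spreading is cheap.

\head{Nonnegative payoffs.}
Under the sign condition that is customary for approximation guarantees, we find the optimal constant at every capacity.

\begin{theorem}\label{thm:nonneg}
In every game with $N\ge2$ actions and nonnegative payoffs,
\[
V(k)\ \ge\ \frac{k-1}{N-1}\,V(N)\qquad\text{for }k=1,\dots,N.
\]
A single game with $N$ states and positive value attains equality for all $k$.
\end{theorem}

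If some action pays the sender zero in every state, this follows from pooling, since at most $N-1$ recommendations are valuable. The theorem says that the same guarantee holds when all $N$ are valuable. Here pooling can fail because the pooled message may induce an action that is already in use, which leaves one message idle. The proof arranges the pools so that enough value survives whichever action the receiver takes.

The sign condition in Theorem~\ref{thm:nonneg} cannot be weakened to $\uS\ge0$.

\begin{proposition}\label{prop:example}
Let $2\le k<N$ and $d=N-k$. There is a game with $N$ states, $N$ actions and $\min\uS=0$ in which
\[
\frac{V(k)}{V(N)}=\frac{(k-1)d+1}{Nd+1}.
\]
This ratio is strictly below $\frac{k-1}{N-1}$ whenever $k\ge3$.
\end{proposition}

\head{Optimal constants.}
The next statement collects these results by the size of the game.

\begin{corollary}\label{cor:size}
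Fix the numbers of states and actions, $n$ and $N$, and let $2\le k<m\le\min\{n,N\}$.
\begin{enumerate}
\item The smallest $C$ such that $\Delta_{k+1}\le C\,V(k)$ in all games is $\frac{2}{k-1}$ if $k+1<N$, and $\frac2k$ if $k+1=N$.
\item The largest $c$ such that $V(k)\ge c\,V(m)$ in all games with nonnegative payoffs is $\frac{k-1}{\min\{m,N-1\}}$. If $m<N$, the same constant is optimal over all games.
\end{enumerate}
\end{corollary}

One pairwise constant is not determined exactly. Suppose that $m=N$, that $d=N-k\ge2$, and that only $\uS\ge0$ is assumed. Pooling and Proposition~\ref{prop:example} place the optimal $c$ between $\frac{k-1}{N}$ and $\frac{(k-1)d+1}{Nd+1}$. These differ by $\frac{d+1}{N(Nd+1)}<\frac{3}{2N^2}$. Theorem~\ref{thm:last} shows that the upper expression is the right one when $d=1$. We conjecture that it is also right for $d\ge2$, but we have not proved this.

\section{Conclusion}

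When the action set is unrestricted, the option to keep the best messages and pool the rest accounts for every general limit on the growth of the sender's value. Any further conclusion, such as diminishing marginal returns, must come from additional assumptions about the game. A bound on the number of actions is one such assumption, and we have found the resulting optimal bound on the value of one more message. Describing all value sequences for a fixed small number of actions remains open.

\appendix

\section{Proofs}

\subsection{Attainable Value Sequences}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Condition \eqref{eq:mono} is clearly necessary. For \eqref{eq:pool}, take an optimal $\tau$ for capacity $m$. List the contributions $\tau(\mu)\uS(\mu)$, adding zeros if needed to obtain $m$ numbers. The $k-1$ largest sum to at least $\frac{k-1}{m}V(m)$. Keep the corresponding posteriors and replace the others by their conditional mean. The new posterior contributes a nonnegative amount, so $V(k)\ge\frac{k-1}{m}V(m)$. This argument applies to all $k<m$, whatever the number of states.

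For sufficiency, fix $v$ satisfying \eqref{eq:mono} and \eqref{eq:pool}, and write $\Omega=\{1,\dots,n\}$. Norms below are Euclidean.

\head{Step 1: Rewarded beliefs.}
For $1\le i\le m\le n$, define $g^{m,i}\in\R^n$ by
\[
g^{m,i}(\omega)=
\begin{cases}
m,&\omega=i,\\
0,&\omega\le m,\ \omega\ne i,\\
1,&\omega>m.
\end{cases}
\]
The coordinates of $g^{m,i}$ sum to $n$, and $\sum_{i\le m}g^{m,i}(\omega)=m$ for every $\omega$. Put
\[
\gamma^{m,i}:=\sum_\omega\mu_0(\omega)g^{m,i}(\omega),\qquad
\mu^{m,i}(\omega):=\frac{\mu_0(\omega)g^{m,i}(\omega)}{\gamma^{m,i}},\qquad
\beta(\mu^{m,i}):=\frac{v_m}{\gamma^{m,i}}.
\]
The support of $\mu^{m,i}$ is $\{i\}\cup\{m+1,\dots,n\}$, which determines $(m,i)$. So these beliefs form a set $\mathcal P$ of $n(n+1)/2$ distinct points, and the reward $\beta$ is well defined on $\mathcal P$. Set $\beta=0$ outside $\mathcal P$.

For each $m$, the distribution that puts probability $\gamma^{m,i}/m$ on $\mu^{m,i}$, for $i=1,\dots,m$, has mean $\mu_0$ and expected reward $v_m$.

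\head{Step 2: Prices.}
Let $1\le k\le n$ and $I\subseteq\Omega$ with $|I|\le k$. We construct $y\in\R^n$ such that
\begin{equation}\label{eq:price}
\sum_\omega y(\omega)=v_k,\qquad
y\cdot g^{m,i}\ge v_m\ \text{ for all } i\in I,\ m\ge i,\qquad
y\ge0\ \text{ if }|I|<k.
\end{equation}

Suppose first that $|I|<k$. If $k=1$, then $I$ is empty and $y\equiv v_1/n$ works. If $k\ge2$, choose $S\supseteq I$ with $|S|=k-1$. Let $y$ equal $v_k/(k-1)$ on $S$ and zero elsewhere. For $i\in I$ and $m\ge i$,
\[
y\cdot g^{m,i}=\frac{v_k}{k-1}\Bigl(m+\bigl|\{\omega\in S:\omega>m\}\bigr|\Bigr)\ge\frac{v_k}{k-1}\max\{m,k-1\}.
\]
This is at least $v_m$, by \eqref{eq:mono} when $m\le k$ and by \eqref{eq:pool} when $m>k$.

Suppose next that $|I|=k$. If $k=n$, then $y\equiv v_n/n$ works. If $k<n$, let $j$ be the smallest state outside $I$, so that $j\le k+1$. Set
\[
y(\omega)=\frac{v_k+v_n}{n}-v_n\mathbf 1\{\omega=j\}.
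\]
The coordinates of $y$ sum to $v_k$, and $y\cdot g^{m,i}=v_k+v_n\bigl(1-g^{m,i}(j)\bigr)$. Let $i\in I$, so that $i\neq j$. If $m<j$, then $g^{m,i}(j)=1$ and $m\le k$, so the product is $v_k\ge v_m$. If $m\ge j$, then $g^{m,i}(j)=0$, so the product is $v_k+v_n\ge v_m$. This proves \eqref{eq:price}.

Fix one such $y$ for each pair $(k,I)$, and define the linear function
\[
P_{k,I}(\mu):=\sum_\omega y(\omega)\frac{\mu(\omega)}{\mu_0(\omega)}.
\]
By \eqref{eq:price}, we have $P_{k,I}(\mu_0)=v_k$ and $P_{k,I}(\mu^{m,i})\ge\beta(\mu^{m,i})$ whenever $i\in I$. If $|I|<k$, then also $P_{k,I}\ge0$ on $\Delta(\Omega)$.

\head{Step 3: The value sequence.}
Let $\Lambda$ be a common Lipschitz constant for the finitely many functions $P_{k,I}$, and define
\[
h(\mu):=\max\Bigl\{0,\ \max_{p\in\mathcal P}\bigl[\beta(p)-\Lambda\|\mu-p\|\bigr]\Bigr\}.
\]
Take $\Lambda$ large enough that $h$ vanishes at some belief. The function $h$ is continuous and $h\ge\beta$. We claim that every game with $\beta\le\uS\le h$ has value sequence $v$.

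Step 1 gives $V(k)\ge v_k$. For the reverse inequality, let $\tau$ have mean $\mu_0$ and at most $k$ support points. For each $\mu\in\supp\tau$ with $h(\mu)>0$, select a belief $\mu^{m,i}$ that attains the inner maximum. Let $I$ be the set of selected indices $i$, so that $|I|\le k$. At each such $\mu$,
\[
h(\mu)=\beta(\mu^{m,i})-\Lambda\|\mu-\mu^{m,i}\|\le P_{k,I}(\mu^{m,i})-\Lambda\|\mu-\mu^{m,i}\|\le P_{k,I}(\mu).
\]
If some $\mu\in\supp\tau$ has $h(\mu)=0$, then $|I|<k$, and so $h(\mu)\le P_{k,I}(\mu)$ there as well. Therefore
\[
\E_\tau[\uS]\le\E_\tau[h]\le\E_\tau[P_{k,I}]=P_{k,I}(\mu_0)=v_k.
\]

\head{Step 4: The games.}
For (b), let $A=\Delta(\Omega)$, $u^R(a,\omega)=2a(\omega)-\|a\|^2$ and $u^S(a,\omega)=h(a)$. At belief $\mu$, action $a$ gives the receiver $\|\mu\|^2-\|\mu-a\|^2$. His unique best response is $a=\mu$, so $\uS=h$.

For (a), let $A=\mathcal P\times\{0,1,\dots,n\}$. Let $\eta>0$ be smaller than $\|p-p'\|^2$ for all distinct $p,p'\in\mathcal P$. Set
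\[
u^R((p,0),\omega)=2p(\omega)-\|p\|^2,\qquad
u^R((p,j),\omega)=u^R((p,0),\omega)+\eta\bigl(\mathbf 1\{\omega=j\}-p(j)\bigr)\quad(j\ge1).
\]
The sender receives $\beta(p)$ from $(p,0)$ and zero from $(p,j)$ when $j\ge1$. At a belief $\mu\ne p$, some $j$ has $\mu(j)>p(j)$, so $(p,0)$ is not a best response. At $\mu=p$, every action $(p,j)$ with $j\ge0$ gives the receiver $\|p\|^2$. Every action $(p',j)$ with $p'\ne p$ gives him at most $\|p\|^2-\|p-p'\|^2+\eta<\|p\|^2$. Hence $(p,0)$ is a best response exactly at $p$, and $\uS=\beta$.

Step 3 applies to both games.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:next}}]
Conditions \eqref{eq:mono} and \eqref{eq:pool} with $n=k+1$ are necessary for the first $k+1$ values of any game. By Theorem~\ref{thm:main} they are also sufficient. Those not involving $v_{k+1}$ hold by assumption. The others say that $v_k\le v_{k+1}\le(k+1)v_\ell/(\ell-1)$ for $2\le\ell\le k$.
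\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:shape}}]
Fix $2\le k<m\le n$. Let $v_j=k-1$ for $j\le k$, let $v_j=j$ for $k<j<m$, and let $v_j=m+1$ for $j\ge m$. This vector satisfies \eqref{eq:mono} and violates \eqref{eq:pool} at $(k,m)$. Consider any other pair $j<\ell$. If $\ell\le k$ or $j\ge m$, then $v_j=v_\ell$. If $\ell=m$, then $j\ne k$, so $v_j\ge j$ and $mv_j\ge(j-1)(m+1)$. In all remaining cases, $v_j\ge j-1$ and $v_\ell\le\ell$. Thus $\ell v_j\ge(j-1)v_\ell$ in each case.

For the second claim, the bounds $k-1\le v_k\le k$ imply \eqref{eq:mono} and give $mv_k\ge m(k-1)\ge(k-1)v_m$.
\end{proof}

\subsection{Games with Few Actions}

Let $A$ be finite. For $x\in\R_+^\Omega$, write
\[
u_a(x):=\sum_\omega x(\omega)u^S(a,\omega),\qquad r_a(x):=\sum_\omega x(\omega)u^R(a,\omega).
\]
Action $a$ is a \emph{best response} to $x$ if $x$ lies in the closed convex cone
\[
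R_a:=\{x\in\R_+^\Omega: r_a(x)\ge r_b(x)\text{ for all }b\in A\}.
\]
For each $x$, fix a best response that is best for the sender, and call it \emph{the reply} to $x$. Since $\uS\ge0$, the reply $a$ satisfies $u_a(x)\ge0$.

A \emph{plan} is a finite list of pairs $(x,a)$ with $x\in R_a$, whose vectors sum to $\mu_0$. We call $x$ a \emph{piece} and $a$ its \emph{label}. Labels may repeat. The \emph{value} of the plan is the sum of the numbers $u_a(x)$. A plan \emph{omits} the actions that do not occur as labels. The following is the revelation principle in this notation.

\begin{lemma}\label{lem:plan}
$V(k)$ is the largest value of a plan with at most $k$ distinct labels.
\end{lemma}

\begin{proof}
An information structure $\tau$ gives a plan of the same value, whose pieces are the vectors $\tau(\mu)\mu$ labeled by their replies. Conversely, given a plan, add up the pieces that share a label. Each sum stays in the cone of its label. After normalization, the nonzero sums are the posteriors of an information structure with mean $\mu_0$. Since ties favor the sender, it pays her at least the value of the plan.
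\end{proof}

In the next two proofs we fix an optimal plan $(x_a,a)_{a\in A}$ with one piece, possibly zero, for each action. We write
\[
w_a:=u_a(x_a),\qquad W:=\sum_aw_a=V(N).
\]
The \emph{loss} of another plan is $W$ minus its value. When we describe a new plan, pieces that are not mentioned stay as they are.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:last}}]
Let $N=k+1\ge3$. The second inequality follows by rearranging the first. If $\Delta_N=0$ there is nothing to prove, so scale $u^S$ to make $\Delta_N=1$. By Lemma~\ref{lem:plan},
\begin{equation}\label{eq:loss}
\text{every plan that omits an action has loss at least }1.
\end{equation}
We must show that $W\ge(N+1)/2$.

\head{Step 1: Pooling.}
For $a\ne b$, replace $x_a$ and $x_b$ by $x_a+x_b$, labeled by its reply. This plan has at most $N-1$ labels and loss at most $w_a+w_b$. Hence $w_a+w_b\ge1$. Averaging over pairs shows that any $N-1$ of the $w_a$ sum to at least $(N-1)/2$. So we are done if some $w_a\ge1$.

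Assume from now on that every $w_a<1$. Then every $w_a>0$. Put
\[
z_a:=x_a/w_a,\qquad \eps_a:=1-w_a.
\]
Thus $z_a\in R_a$ and $u_a(z_a)=1$. Also, $0<\eps_a\le w_b$ for $b\ne a$.

\head{Step 2: Absorption.}
We claim that
\begin{equation}\label{eq:absorb}
x_a+tz_b\in R_a\qquad\text{whenever }a\ne b\text{ and }0\le t\le\eps_a.
\end{equation}
Let $t<\eps_a$, and suppose that the reply $\ell$ to $x_a+tz_b$ differs from $a$. Replace $x_a$ and $x_b$ by the pairs $(x_a+tz_b,\ell)$ and $((w_b-t)z_b,b)$. This plan omits $a$ and has loss at most $w_a+t<1$, contradicting \eqref{eq:loss}. The case $t=\eps_a$ follows because $R_a$ is closed.

\head{Step 3: Spreading.}
We have $\max_au_a(\mu)\ge\uS(\mu)\ge0$ at every belief. By the minimax theorem, there is $\alpha\in\Delta(A)$ with $\sum_a\alpha_au^S(a,\omega)\ge0$ in every state. Evaluating at $z_b$ gives
\begin{equation}\label{eq:minimax}
\sum_{a\ne b}\alpha_au_a(z_b)\ge-\alpha_b\qquad\text{for every }b.
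\end{equation}
Let $\xi$ be the largest number in $[0,1]$ such that $\xi\alpha_a\le\eps_a$ for all $a$. Define
\[
\rho_a:=w_a-\xi(1-\alpha_a),\qquad\text{so that}\qquad W=\xi(N-1)+\sum_a\rho_a.
\]
We claim that every $\rho_b\ge0$. If $\rho_b<0$, then $\alpha_b<1$ and $t:=w_b/(1-\alpha_b)<\xi$. By \eqref{eq:absorb}, the pairs $(x_a+t\alpha_az_b,a)$ for $a\ne b$ form a plan, and it omits $b$. By \eqref{eq:minimax}, its loss is at most $w_b+t\alpha_b=t<1$. This contradicts \eqref{eq:loss}.

\head{Step 4: Spreading and pooling together.}
We claim that
\begin{equation}\label{eq:pairs}
\rho_b+\rho_c\ge1-\xi\qquad\text{whenever }b\ne c.
\end{equation}
Suppose that $\rho_b+\rho_c<1-\xi$. Let $y:=\rho_bz_b+\rho_cz_c$, and let $\ell$ be the reply to $y$.

If $\ell\in\{b,c\}$, name the two actions so that $\ell=c$. Otherwise, name them so that $\alpha_c\le\eps_c$. To see that this is possible, note that $\alpha_a>\eps_a$ implies $\rho_a\ge(1-\xi)(1-\alpha_a)$. If this held for both actions, we would have $\rho_b+\rho_c\ge(1-\xi)(2-\alpha_b-\alpha_c)\ge1-\xi$. In either case, $\ell\ne b$.

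Let $y':=\xi(1-\alpha_c)z_c+\xi\alpha_cz_b$, and consider the pairs
\[
(x_a+\xi\alpha_az_b,\ a)\ \text{ for }a\notin\{b,c\},\qquad (y',c),\qquad (y,\ell).
\]
The coefficients of $z_b$ add up to $\xi(1-\alpha_b)+\rho_b=w_b$, and those of $z_c$ add up to $w_c$. So the vectors sum to $\mu_0$. The vectors in the first group lie in the required cones by \eqref{eq:absorb}. For the last two, there are two cases.
\begin{itemize}
\item Suppose $\ell\ne c$. Then $\alpha_c\le\eps_c$, that is, $w_c\le1-\alpha_c$. So $y'$ is a nonnegative multiple of $x_c+tz_b$ with $t=w_c\alpha_c/(1-\alpha_c)\le\alpha_c\le\eps_c$. By \eqref{eq:absorb}, $y'\in R_c$.
\item Suppose $\ell=c$. Merge the last two pairs into $(y+y',c)$, which does not change the total value. We have $y+y'=x_c+(\rho_b+\xi\alpha_c)z_b$ and
\[
\rho_b+\xi\alpha_c<1-\xi-\rho_c+\xi\alpha_c=1-w_c=\eps_c.
\]
By \eqref{eq:absorb}, $y+y'\in R_c$.
\end{itemize}
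In both cases we obtain a plan that omits $b$. By \eqref{eq:minimax} and $u_\ell(y)\ge0$, its value is
\begin{align*}
W-w_b-\rho_c+\xi\sum_{a\ne b}\alpha_au_a(z_b)+u_\ell(y)
&\ge W-w_b-\rho_c-\xi\alpha_b\\
&=W-(\rho_b+\rho_c+\xi)>W-1.
\end{align*}
This contradicts \eqref{eq:loss} and proves \eqref{eq:pairs}.

\head{Step 5: Summing up.}
If $\xi=1$, Step 3 gives $W\ge N-1\ge(N+1)/2$. If $\xi<1$, some action $a$ has $\xi\alpha_a=\eps_a$, and hence $\rho_a=1-\xi$. By \eqref{eq:pairs}, the other $N-1$ numbers $\rho_b$ sum to at least $(1-\xi)(N-1)/2$. Therefore
\[
W\ge\xi(N-1)+(1-\xi)\frac{N+1}{2}\ge\frac{N+1}{2}.
\]
For equality, take $d=1$ in Proposition~\ref{prop:example}, proved below. It gives $V(k)/V(k+1)=k/(k+2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nonneg}}]
The inequality is trivial if $k\in\{1,N\}$ or $W=0$. Otherwise, let $d:=N-k$ and scale $u^S$ so that $W=N-1$. Since $W-d=k-1$, it suffices to find a plan that omits at least $d$ actions and has loss at most $d$.

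The pieces of every plan below are sums of fractions of the original pieces. Because $u^S\ge0$, a piece labeled $a$ that contains the fraction $t$ of $x_a$ is worth at least $tw_a$. Hence
\begin{equation}\label{eq:account}
\text{loss}\ \le\ \sum_a w_a\cdot(\text{fraction of $x_a$ placed in pieces not labeled $a$}).
\end{equation}
Put $\eps_a:=1-w_a$, so that $\sum_a\eps_a=1$. Let $Q:=\{a:\eps_a>0\}$. Then $\sum_{a\in Q}\eps_a\ge1$, and $w_a<1$ for $a\in Q$.

\head{Step 1: The case $|Q|\le d+1$.}
Choose $E\supseteq Q$ with $|E|=d+1$. Since $\eps_a\le0$ outside $E$, we have $\sum_{a\in E}\eps_a\ge1$, and so $\sum_{a\in E}w_a\le d$. Pool the pieces $x_a$, $a\in E$, and label the pool by its reply. This plan has at most $k$ labels and loss at most $d$. From now on, assume $|Q|\ge d+2$.

\head{Step 2: Dividing one piece.}
Fix $a_0\in Q$. Let $b$ maximize $r_b(x_{a_0})$ over $Q\setminus\{a_0\}$, and put $P:=Q\setminus\{b\}$. For $a\in P$, define
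\[
s_a:=\frac{\eps_a}{\sum_{c\in P}\eps_c},\qquad y_a:=x_a+s_ax_b.
\]
The shares $s_a$ sum to one. Since $\sum_{c\in P}\eps_c\ge1-\eps_b=w_b$, we have
\begin{equation}\label{eq:unit}
w_a+s_aw_b\le1\qquad\text{for every }a\in P.
\end{equation}
For each $a\in P$, choose a best response $\ell(a)$ to $y_a$. We can arrange that $\ell(a_0)\notin P\setminus\{a_0\}$. Indeed, let $c\in P\setminus\{a_0\}$. Then $r_c(x_{a_0})\le r_b(x_{a_0})$ by the choice of $b$, and $r_c(x_b)\le r_b(x_b)$ because $x_b\in R_b$. So if $c$ is a best response to $y_{a_0}$, then $b$ is one too.

\head{Step 3: Choosing the pool.}
We claim that some $D\subset P$ with $|D|=d$ satisfies one of the following:
\begin{enumerate}
\item[(I)] $\ell(a)=a$ for every $a\in P\setminus D$;
\item[(II)] $\ell(c)\notin D\cup\{c\}$ for some $c\in P\setminus D$.
\end{enumerate}
If $|P|=d+1$, take $D=P\setminus\{a_0\}$. Then $\ell(a_0)\notin D$ by Step 2, so (I) or (II) holds. Now let $|P|\ge d+2$. If $\ell(a)=a$ throughout $P$, any $D$ satisfies (I). Otherwise, pick $c\in P$ with $\ell(c)\ne c$ and take $D\subseteq P\setminus\{c,\ell(c)\}$, which gives (II).

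\head{Step 4: The plan in case (I).}
Let $j$ be the reply to $y_D:=\sum_{a\in D}y_a$.

If $j\notin D$, form the piece $y_D$ with label $j$, and keep the label $b$ on what remains of $x_b$. This plan omits $D$. By \eqref{eq:account} and \eqref{eq:unit}, its loss is at most $\sum_{a\in D}(w_a+s_aw_b)\le d$.

If $j\in D$, replace the pieces indexed by $Q$ with $(y_D,j)$ and the pairs $(y_a,a)$ for $a\in P\setminus D$. These use all of $x_b$, and they form a plan by (I). It omits the $d$ actions in $(D\setminus\{j\})\cup\{b\}$. By \eqref{eq:account}, its loss is at most $w_b+\sum_{a\in D\setminus\{j\}}w_a\le d$.

\head{Step 5: The plan in case (II).}
Let $j$ be the reply to $x_D:=\sum_{a\in D}x_a$. Replace the pieces indexed by $D$ with $(x_D,j)$.

If $j\notin D$, this plan omits $D$ and has loss at most $\sum_{a\in D}w_a\le d$.

If $j\in D$, also replace $x_c$ and $x_b$ with $(y_c,\ell(c))$ and $((1-s_c)x_b,b)$. By (II), the resulting plan omits the $d$ actions in $(D\setminus\{j\})\cup\{c\}$. By \eqref{eq:account} and \eqref{eq:unit}, its loss is at most
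\[
\sum_{a\in D\setminus\{j\}}w_a+(w_c+s_cw_b)\le d.
\]
This proves the inequality.

\head{Step 6: Equality.}
Take the benchmark game of Section~\ref{sec:actions} with $N$ states, and delete the action that matches state $N$. This leaves $N$ actions. Any message sent in state $N$ induces the default. So with $k\le N$ messages, at most $k-1$ are valuable, and each of these has probability at most $1/N$. Revealing states $1,\dots,k-1$ attains this bound. Hence $V(k)=(k-1)/N$ for all $k\le N$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:example}}]
Let $\Omega=A=\{0,1,\dots,N-1\}$, with the uniform prior. Write $\sigma(x):=\sum_{i\ge1}x(i)$, and define payoffs by
\[
r_0(x)=0,\qquad u_0(x)=(d+1)x(0),\qquad r_a(x)=u_a(x)=(d+1)x(a)-\sigma(x)\quad(a\ge1).
\]
An action $a\ge1$ is a best response only if $u_a=r_a\ge0$, so $\uS\ge0$. Since $d+1\le N-1$, there is a belief that is uniform on $d+1$ nonzero states, and $\uS$ vanishes there.

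Let $B(x):=d\,\sigma(x)+(d+1)x(0)$. We claim that for every $D\subseteq A$ with $|D|\le d$,
\begin{equation}\label{eq:example}
B(x)-u_a(x)\ge(d+1)\sum_{i\in D}x(i)\qquad\text{whenever }a\notin D\text{ and }x\in R_a.
\end{equation}
If $a\ge1$, the left side equals $(d+1)\sum_{i\in\Omega\setminus\{a\}}x(i)$, and the claim follows. If $a=0$, the left side equals $d\,\sigma(x)$. In that case $x\in R_0$ gives $(d+1)x(i)\le\sigma(x)$ for each $i\in D$, and the claim follows by summing.

Taking $D=\emptyset$ and summing \eqref{eq:example} over a plan gives $V(N)\le B(\mu_0)=(Nd+1)/N$. Full revelation attains this value. A plan with at most $k$ labels omits some set $D$ of $d$ actions, so
\[
V(k)\le\frac{Nd+1-d(d+1)}{N}=\frac{(k-1)d+1}{N}.
\]
This value is attained by pooling $d+1$ nonzero states and revealing the other $k-1$ states. Finally,
\[
(k-1)(Nd+1)-(N-1)\bigl((k-1)d+1\bigr)=(k-2)d,
\]
which is positive for $k\ge3$.
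\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:size}}]
The stated constants are valid by the pooling inequality and Theorems~\ref{thm:last} and~\ref{thm:nonneg}. When the larger of the two capacities is below $N$, they are attained by the benchmark game with that many states. When it equals $N$, they are attained by the equality cases of Theorems~\ref{thm:last} and~\ref{thm:nonneg}. Each of these games has at most $n$ states and at most $N$ actions. Duplicating an action, or splitting a state into payoff-identical copies, leaves $V$ unchanged. So each game can be enlarged to exactly $n$ states and $N$ actions.
\end{proof}

\end{document}
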